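\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1\,\vert\,#2\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\textbf{Product preserving functors on\\ multiple vector bundles}\footnote{Mathematics
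Subject Classification: 58A32 (primary), 18M05, 53D17, 55R99, 57S20, 58A20 (secondary).}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the product preserving natural bundles on $n$-fold vector bundles and their local
isomorphisms, for every $n\geq0$. These include the tangent, cotangent and duality functors and
all their composites. Each is given by a graded Weil algebra, a module over it, and a list of
elements of the module. For $n=0$ this extends the theorem of Eck, Kainz--Michor and Luciano to
functors such as $T^*$. We also find all natural transformations between any two of these bundles
in large rank, and prove a coherence theorem for iterated tangent bundles and their duals.
\end{abstract}

\section*{Introduction.}

The tangent bundle of a product is the product of the tangent bundles, and the same is true of
cotangent bundles and of duals. The standard multiple vector bundles of mechanics and Poisson
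geometry are obtained by composing these three operations. Gracia-Saz and Mackenzie
\cite{GM3} showed that composites of dualizations have to be compared as functors, and calculated
the resulting group, first for triple and then for $n$-fold vector bundles \cite{GMn}. They left
aside the canonical isomorphisms between the duals of $T^3M$ \cite[Example 3.5]{GM3}. These,
like the isomorphisms $TT^*M\cong T^*TM$ of Tulczyjew \cite{Tul} and $T^*E^*\cong T^*E$ of
Mackenzie and Xu \cite{MX}, mix duality with differentiation. In this paper we ask what all the
operations of this kind are, and what natural maps exist between them.

For functors which act on all smooth maps the answer is classical. Eck \cite{Eck86}, Kainz and
Michor \cite{KM} and Luciano \cite{Luc} proved that every product preserving bundle functor on
manifolds is the functor $T^A$ of a Weil algebra $A$, and Mikulski \cite{Mik01,Mik19} obtained the
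corresponding results for vector bundles and double vector bundles. The algebra is found by
applying the functor to the addition and multiplication of $\rr$. This method says nothing about
cotangent or duality functors, which act only on locally invertible maps.

Our main result, Theorem \ref{thm:main}, is the classification when only local isomorphisms act.
For manifolds it reads as follows.
\begin{quote}
\emph{The category of product preserving natural bundles on manifolds and local diffeomorphisms
is equivalent to the category of triples $(A,V,v)$, where $A$ is a Weil algebra, $V$ is a
finite-dimensional $A$-module and $v\in V$.}
\end{quote}
The Weil functors are those with $V=0$, and the cotangent functor is $(\rr,\rr,0)$. The element
$v$ has no counterpart in the classical theorem; it accounts for the bundles of connections on
densities. For $n$-fold vector bundles, $A$ and $V$ are graded by the subsets of $\{1,\dots,n\}$
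and there is one element $v_I$ for each subset.

The second result, Theorem \ref{thm:nat}, gives all natural transformations between two such
bundles, whether or not they respect products, once the rank exceeds an explicit bound. They are
the smooth maps from a certain finite-dimensional vector space to the set of morphisms between
the two triples. Problems of this type have been solved for particular functors: by Kol\'a\v{r}
and Radziszewski \cite{KR} for $TT^*$ and $T^*T$, by Doupovec \cite{Dou} for $TTT^*$ and $TT^*T$,
and by Tom\'a\v{s} \cite{Tom} for natural functions on $T^*T^A$.

Three consequences concern the operations we started from. A natural isomorphism between duals
of iterated tangent bundles, of any order, may be prescribed freely on the side bundles and is
then unique (Theorem \ref{thm:coh}). Every product preserving natural bundle which has a natural
section embeds in a Weil prolongation of $T^*E$ (Theorem \ref{thm:emb}). And the only ones with a
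natural symplectic form compatible with products are twisted cotangent bundles of Weil
prolongations (Theorem \ref{thm:symp}).

The main difficulty is that no linear structure is given on the fibres. One has only a manifold
$Z$ with an action of $GL(k,\rr)$ on each power $Z^k$, and, as $T^*$ shows, the action of the
scalars need not extend to $0$. We construct global linear coordinates on $Z$ from the
commutation relations of $\mathfrak{sl}(3,\rr)$ and the fact that a cyclic permutation of three
coordinates is a rotation.

In \S\ref{sect:review} we recall what is needed about multiple vector bundles and natural bundles.
The functors are constructed, and the classification is stated, in \S\ref{sect:functors}. Its
proof occupies \S\ref{sect:lin} and \S\ref{sect:triple}. Natural transformations are treated in
\S\ref{sect:nat}, and in \S\ref{sect:dual} we return to tangents, cotangents and duals. Manifolds
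are smooth, finite-dimensional, Hausdorff and second countable, and vector spaces are real.

\section{Review of multiple vector bundles and natural bundles}
\label{sect:review}

Fix $n\geq0$. An \emph{$n$-fold vector bundle} is a manifold $E$ with $n$ vector bundle structures
whose scalar multiplications commute, and a morphism is a smooth map which intertwines them
\cite{GR}. The intersection $M$ of the zero sections is the \emph{base}. A $0$-fold vector bundle
is a manifold.

A \emph{weight} is a subset $I$ of $\{1,\dots,n\}$. A function on $E$ has weight $I$ if it is
homogeneous of degree $1$ for the scalar multiplications numbered by $I$ and of degree $0$ for
the others. An \emph{index set} is a finite set $\alpha$ in which each element $i$ is assigned a
weight $|i|$. The \emph{model} $\rr^\alpha$ is the $n$-fold vector bundle with coordinates $x_i$
of weight $|i|$; those of weight $\emptyset$ are coordinates on its base. Locally over $M$, every
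$E$ is isomorphic to a model \cite{GR,HJ}. The \emph{rank} of $E$ is $d=(d_I)$, where $d_I$ is the
number of indices of weight $I$. Thus $d_\emptyset=\dim M$, and the other $d_I$ are the ranks of
the building bundles $E_I$ of \cite{GM3,GMn}. The $E_I$ for which $I$ has one element are the
\emph{side bundles}.

A \emph{local isomorphism} is a morphism which, locally over the base, is an isomorphism onto the
restriction to an open set. Let $\VV_n$ be the category of $n$-fold vector bundles, of all ranks,
and local isomorphisms. In coordinates a local isomorphism $g$ has components $g_j$ of weight
$|j|$. Hence $\pa_ig_j=0$ unless $|i|\subseteq|j|$, and the diagonal blocks
$J_I(g)=(\pa_ig_j)_{|i|=|j|=I}$ of the Jacobian are invertible matrices of functions on the base,
with
\begin{equation}\label{eq:det}
\det J_I(h\circ g)=(\det J_I(h)\circ g)\,\det J_I(g).
\end{equation}
The linear automorphisms of $\rr^\alpha$ form the group $GL_\alpha=\prod_I GL(d_I,\rr)$. Let
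$\ww_\alpha$ be the Lie algebra of vector fields $X=\sum X_j\pa_j$ in which $X_j$ is a polynomial
of weight $|j|$. Their local flows consist of local isomorphisms.

\begin{defin}
A \emph{natural bundle} on $\VV_n$ is a functor $F$ from $\VV_n$ to manifolds, with natural
surjective submersions $FE\to M$, such that $F$ identifies $F(E|_U)$ with $(FE)|_U$ for open
$U\subseteq M$, and takes smooth families of local isomorphisms to smooth families of maps.
Natural transformations are required to be smooth and to cover the identity of $M$. One which is
defined only for bundles of rank $d$ is a natural transformation \emph{in rank $d$}.
\end{defin}

The $n$-fold vector bundles of rank $d$ correspond to principal bundles whose structure group is
the automorphism group of the typical fibre. So in each rank $F$ is a regular gauge natural
bundle, and we may use the following standard results; see \cite{PT,ET} for $n=0$ and
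\cite{Eck81}, \cite[\S51]{KMS} in general.
\begin{itemize}
\item In each rank $F$ has a finite \emph{order} $r$: the restriction of $Fg$ to the fibre over a
point depends only on the $r$-jets at that point of the coefficients of $g$.
\item The Lie group $G^r_\alpha$ of $r$-jets of local automorphisms of $\rr^\alpha$ fixing the
origin of the base acts smoothly on the fibre of $F\rr^\alpha$ over the origin, called the
\emph{standard fibre}. Natural transformations in a given rank correspond bijectively to smooth
equivariant maps of standard fibres.
\item Applying $F$ to the flow of $X\in\ww_\alpha$ gives a vector field $X^F$ on $F\rr^\alpha$, the
\emph{lift} of $X$, and $X\mapsto X^F$ is a homomorphism of Lie algebras.
\end{itemize}

\begin{lem}\label{lem:crit}
A smooth map $\tau\co F\rr^\alpha\to F'\rr^\alpha$ over the base extends to a natural
transformation in the rank of $\alpha$ if and only if it commutes with $GL_\alpha$ and relates
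$X^F$ to $X^{F'}$ for all $X\in\ww_\alpha$. The extension is unique.
\end{lem}

\begin{proof}
The conditions are clearly necessary. As a manifold, $G^r_\alpha$ is the product of $GL_\alpha$ and
a vector space of Taylor coefficients, and its Lie algebra consists of jets of elements of
$\ww_\alpha$. The conditions therefore make $\tau$ equivariant on standard fibres. The resulting
natural transformation agrees with $\tau$ on all of $F\rr^\alpha$, since both commute with
translations of the base.
\end{proof}

We will often need to add coordinates. Fix a supply of infinitely many indices of each weight, and
let $\ww$ be the union of the $\ww_\alpha$ over its finite subsets. An index is \emph{new} if it
has not yet occurred in the calculation at hand. The next lemma is a version of the generation of
vector fields by shears and overshears \cite{AL}.

\begin{lem}\label{lem:gen}
The Lie algebra $\ww$ is generated by its constant fields $\pa_i$, its linear fields $x_j\pa_i$, and
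\begin{align*}
P_{ijk}&=x_ix_j\pa_k, && i,j,k\ \text{distinct},\quad |k|=|i|\sqcup|j|,\\
Q_{ik}&=x_ix_k\pa_k, && i\neq k,\quad |i|=\emptyset .
\end{align*}
\end{lem}

\begin{proof}
Let $f$ be a monomial of weight $|k|$ which does not involve $x_k$. If $f=x_if'$ has degree at
least $2$, then $f\pa_k=[f'\pa_j,P_{ijk}]$ with $j$ new. So $f\pa_k$ is generated, by induction on
the degree. Next, if $h$ has weight $\emptyset$ and does not involve $x_k$, then
$hx_k\pa_k=[h\pa_i,Q_{ik}]$ with $i$ new. Finally, for any $f$ of weight $|k|$ and a new $j$,
$$
f\pa_k=[f\pa_j,\,x_j\pa_k]+(\pa_kf)\,x_j\pa_j ,
$$
and both terms have been shown to be generated.
\end{proof}

\section{Product preserving functors}
\label{sect:functors}

The product of two $n$-fold vector bundles is an $n$-fold vector bundle, but the projections onto
the factors are not in $\VV_n$. Preservation of products must therefore be expressed by saying that
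the functor is symmetric monoidal.

\begin{defin}
A \emph{product preserving natural bundle} is a natural bundle $F$ which takes a point to a point,
together with natural diffeomorphisms $FE\times FE'\to F(E\times E')$ over $M\times M'$ which are
associative, unital, and compatible with the interchange of the two factors. A natural
transformation is \emph{monoidal} if it commutes with these diffeomorphisms.
\end{defin}

We will see in Corollary \ref{cor:iso} that this structure, when it exists, is unique up to
isomorphism. We now describe the algebraic data.

\begin{defin}
A \emph{Weil triple} $\bA=(A,V,v)$ consists of:
\begin{enumerate}
\item a finite-dimensional commutative associative unital algebra $A=\bigoplus_IA_I$, in which
$A_IA_J\subseteq A_{I\sqcup J}$ for disjoint weights and $A_IA_J=0$ otherwise, and in which
$A_\emptyset$ is a Weil algebra, that is, $A_\emptyset=\rr1\oplus N_\emptyset$ with $N_\emptyset$ a
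nilpotent ideal of $A_\emptyset$;
\item a finite-dimensional unital $A$-module $V=\bigoplus_IV_I$, in which
$A_JV_I\subseteq V_{I\setminus J}$ for $J\subseteq I$ and $A_JV_I=0$ otherwise;
\item an element $v_I\in V_\emptyset$ for each weight $I$.
\end{enumerate}
A \emph{morphism} $\bA\to\bA'$ is a pair of weight preserving linear maps $\phi\co A\to A'$ and
$\psi\co V\to V'$ such that $\phi$ is a unital algebra homomorphism,
$\psi(ap)=\phi(a)\psi(p)$, and $\psi(v_I)=v'_I$.
\end{defin}

Put $N_I=A_I$ for $I\neq\emptyset$, and let $\eps\co A\to\rr$ be the homomorphism with kernel
$N=\bigoplus N_I$. Define
$$
T^\bA\rr^\alpha=\prod_{i\in\alpha}(A_{|i|}\oplus V_{|i|}).
$$
We write its points as $(a,p)=(a_i,p_i)_{i\in\alpha}$ and project them to the point
$\eps(a)$ of the base. For a smooth function $f$, let $f(a)\in A$ be the value at $a$ of the Taylor
series of $f$ about $\eps(a)$. This is a finite sum, it is compatible with products and composition
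\cite[\S35]{KMS}, and it lies in $A_I$ if $f$ has weight $I$. For a local isomorphism $g$ between
open pieces of models, define $T^\bA g(a,p)=(\bar a,\bar p)$ by
\begin{equation}\label{eq:trans}
\bar a_j=g_j(a),\qquad
p_i=\sum_j(\pa_ig_j)(a)\,\bar p_j+\sum_I\bigl(\pa_i\log|\det J_I(g)|\bigr)(a)\,v_I .
\end{equation}
The matrix $(\pa_ig_j)(a)$ is invertible modulo $N$, hence invertible. It maps
$\bigoplus_jV_{|j|}$ injectively, and so bijectively, to $\bigoplus_iV_{|i|}$. Thus
\eqref{eq:trans} determines $\bar p$ smoothly. The chain rule and \eqref{eq:det} give
$T^\bA(h\circ g)=T^\bA h\circ T^\bA g$, so we may glue over an atlas to obtain a natural bundle
$T^\bA$. It preserves products, because the logarithm of the determinant of a block sum is the sum
of the logarithms. A morphism $(\phi,\psi)$, applied to each component, commutes with
\eqref{eq:trans} and so defines a monoidal natural transformation $T^{(\phi,\psi)}$.

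\begin{thm}\label{thm:main}
For every $n\geq0$, the functor $\bA\mapsto T^\bA$ is an equivalence from the category of Weil
triples to the category of product preserving natural bundles on $\VV_n$ and monoidal natural
transformations.
\end{thm}

\begin{ex}\label{ex:basic}
Let $n=0$. The triple $(A,0,0)$ gives the Weil functor $T^A$, and $(\rr,\rr,0)$ gives $T^*$. For
$(\rr,\rr,\lambda)$, the variable $p$ transforms like the logarithmic derivative of a
$\lambda$-density, and we obtain the affine bundle whose sections are the connections on
$\lambda$-densities.

For general $n$, let $D_n=\rr[e_1,\dots,e_n]/(e_1^2,\dots,e_n^2)$, and give
$e_I=\prod_{l\in I}e_l$ the weight $I$. Then $(D_n,0,0)$ gives the functor $E\mapsto E$.
\end{ex}

\begin{rem}
Compatibility with the interchange of factors cannot be dropped. The functor
$M\mapsto M\times(S^1)^{\dim M}$ satisfies all the other conditions, and its fibres are not
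contractible.
\end{rem}

We describe a vector field on $T^\bA\rr^\alpha$ by its components $\dot a_i,\dot p_i$.
Differentiating \eqref{eq:trans} shows that the lift of $X$ is
\begin{equation}\label{eq:lift}
\dot a_j=X_j(a),\qquad
\dot p_i=-\sum_j(\pa_iX_j)(a)\,p_j-\sum_I(\pa_i\dv_IX)(a)\,v_I ,
\end{equation}
where $\dv_IX=\sum_{|j|=I}\pa_jX_j$. Table \ref{table:lifts} lists the lifts of the generators.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||l|l|}
\hline
$\pa_i$ & $\dot a_i=1$ & \\ \hline
$x_j\pa_i$ & $\dot a_i=a_j$ & $\dot p_j=-p_i$\\ \hline
$P_{ijk}$ & $\dot a_k=a_ia_j$ & $\dot p_i=-a_jp_k,\quad \dot p_j=-a_ip_k$\\ \hline
$Q_{ik}$ & $\dot a_k=a_ia_k$ & $\dot p_i=-a_kp_k-v_{|k|},\quad \dot p_k=-a_ip_k$\\ \hline
\end{tabular}
\end{center}
\caption{Lifts to $T^\bA$. Components not shown are zero.\label{table:lifts}}
\end{table}

\section{Linearization of the fibres}
\label{sect:lin}

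In this section and the next, $F$ is an arbitrary product preserving natural bundle. Let $Z_I$ be
its value on the model with a single coordinate, of weight $I$. By the coherence theorem for
symmetric monoidal functors,
$$
F\rr^\alpha=\prod_{i\in\alpha}Z_{|i|},
$$
and weight preserving bijections of index sets act by permuting the factors. If
$\beta\subseteq\alpha$ and $X\in\ww_\beta$, then the lift of $X$ to $F\rr^\alpha$ is its lift to
$F\rr^\beta$, extended by zero. We use these two facts constantly.

\begin{prop}\label{prop:lin}
There are finite-dimensional vector spaces $A_I$, $V_I$ and diffeomorphisms
$Z_I\cong A_I\oplus V_I$ under which every $g\in GL_\alpha$ acts on $F\rr^\alpha$ by
\begin{equation}\label{eq:linear}
a_i\mapsto\sum_jg_{ij}\,a_j,\qquad p_i\mapsto\sum_j(g^{-1})_{ji}\,p_j .
\end{equation}
\end{prop}

\begin{proof}
Each weight can be treated separately. Fix $I$ and write $Z=Z_I$, so that $GL(k,\rr)$ acts on
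$Z^k$. For $i\neq j$ the lift $L_{ij}$ of $x_j\pa_i$ involves only the factors $i$ and $j$. It can
therefore be written
$$
\dot z_i=\xi(z_j)\big|_{z_i},\qquad \dot z_j=-\eta(z_i)\big|_{z_j},
$$
where $\xi(z)$ and $\eta(z)$ are vector fields on $Z$ depending smoothly on a parameter $z\in Z$.
By symmetry $\xi$ and $\eta$ are the same for all $i,j,k$. Let $A$ be the linear span of the vector
fields $\xi(z)$, and $V$ that of the $\eta(z)$. We will show that
$$
\Phi=(\xi,\eta)\co Z\to A\oplus V
$$
is the required diffeomorphism.

For a vector field $Y$ on $Z$, let $(Y\xi)(z)$ denote the derivative of $\xi$ with respect to its
parameter in the direction $Y|_z$, and likewise for $\eta$. Table \ref{table:sl3} gives the
components of three commutation relations on $Z^3$. For example, the first component of
$[L_{23},L_{12}]$ is the derivative of $\xi(z_2)|_{z_1}$ along $\dot z_2=\xi(z_3)|_{z_2}$, and the
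first component of $L_{13}$ is $\xi(z_3)|_{z_1}$. So $a\xi$ is constant with value $a$ when
$a=\xi(z_3)$, and hence for all $a\in A$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
 & first & second & third\\ \hline\hline
$[L_{12},L_{13}]=0$ & $[a,a']=0$ & $a\eta\equiv0$ & $a\eta\equiv0$\\ \hline
$[L_{21},L_{31}]=0$ & $[p,p']=0$ & $p\xi\equiv0$ & $p\xi\equiv0$\\ \hline
$[L_{23},L_{12}]=L_{13}$ & $a\xi\equiv a$ & $[a,p]=0$ & $p\eta\equiv p$\\ \hline
\end{tabular}
\end{center}
\caption{The three components of each relation. Here $a,a'\in A$ and $p,p'\in V$.\label{table:sl3}}
\end{table}

\emph{$\Phi$ is a local diffeomorphism.} By the table, the derivative of $\Phi$ at any point $z$ in
the direction $(a+p)|_z$ is $(a,p)$. So the evaluation map $A\oplus V\to T_zZ$ is injective. In
particular $A$ and $V$ are finite-dimensional, $\Phi$ is smooth, and $d\Phi_z$ is a left inverse of
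evaluation. The fields in $A$ and $V$ commute, so they span the tangent bundle of a foliation of
$Z$. The $L_{ij}$ are tangent to the product foliation of $Z^3$, and their flows generate the
action of $SL(3,\rr)$. This group contains the cyclic permutation. Hence $(z_1,z_2,z_3)$ and
$(z_2,z_3,z_1)$ always lie in the same leaf, and $Z$ is a single leaf. Since a leaf meets a
foliated chart in countably many plaques, the codimension is zero. Thus evaluation and $d\Phi_z$
are isomorphisms.

Moreover $\Phi^k$ relates $L_{ij}$ to the field $\dot a_i=a_j$, $\dot p_j=-p_i$. It therefore
intertwines the action of $SL(k,\rr)$ with \eqref{eq:linear}.

\emph{$\Phi$ is injective.} Suppose $\Phi(z)=\Phi(z')=w$. The rotations of $\rr^3$ about the
diagonal form a connected group which fixes $(w,w,w)$. It acts on the discrete set
$\Phi^{-1}(w)^3$, and must act trivially. The cyclic permutation is one of these rotations, so it
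fixes $(z,z',z')$. Hence $z=z'$.

\emph{$\Phi$ is surjective.} The elementary matrices of $SL(2,\rr)$ act by
\begin{equation}\label{eq:shear}
\bigl((a,p),(a',p')\bigr)\mapsto\bigl((a+ta',\,p),\,(a',\,p'-tp)\bigr).
\end{equation}
So the image of $\Phi$ is invariant under translation by all multiples of the vectors $(\xi(z),0)$
and $(0,\eta(z))$. These vectors span $A\oplus V$.

Finally, $\operatorname{diag}(t,t^{-1})\in SL(2,\rr)$ acts on the first factor of $Z^2$ as
$t\in GL(1,\rr)$ acts on $Z$. So \eqref{eq:linear} holds for $GL(1,\rr)$, hence for diagonal
matrices, and hence for $GL(k,\rr)$.
\end{proof}

\begin{lem}\label{lem:maps}
Let $\tau\co A\oplus V\to A'\oplus V'$ be a smooth map of finite-dimensional vector spaces such
that $\tau\times\tau$ commutes with \eqref{eq:shear}. Then $\tau$ is the direct sum of linear maps
$\phi\co A\to A'$ and $\psi\co V\to V'$.
\end{lem}

\begin{proof}
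Write $\tau=(\phi,\psi)$. Taking $t=1$ gives
$$
\phi(a+a',p)=\phi(a,p)+\phi(a',p'),\qquad \psi(a',p'-p)=\psi(a',p')-\psi(a,p).
$$
The first equation shows that $\phi$ is independent of its second argument, and then that it is
additive. The second does the same for $\psi$ and its first argument.
\end{proof}

In particular the projection $Z_\emptyset\to\rr$ to the base is given by a linear form $\eps$ on
$A_\emptyset$.

\section{The Weil triple of a functor}
\label{sect:triple}

We now identify $Z_I$ with $A_I\oplus V_I$. The second row of Table \ref{table:lifts} then holds
for $F$. We will use the other rows to define a Weil triple.

\begin{lem}\label{lem:sep}
Let $X\in\ww_\alpha$ and $j\in\alpha$.
\begin{enumerate}
\item If $X_j=0$, then $X^F$ has $\dot a_j=0$ and its components do not depend on $p_j$.
\item If the coefficients of $X$ do not depend on $x_j$, then $X^F$ has $\dot p_j=0$ and its
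components do not depend on $a_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $l$ be a new index of weight $|j|$, so that $X^F$ does not involve the factor $l$. In case (i),
$X$ commutes with $x_j\pa_l$, whose lift is $\dot a_l=a_j$, $\dot p_j=-p_l$. The $a_l$-component of
the bracket of the two lifts is the $a_j$-component of $X^F$. Its components in $\alpha$ are the
derivatives of those of $X^F$ with respect to $p_j$ in the arbitrary direction $p_l$. All of these
must vanish. Case (ii) is proved in the same way using $x_l\pa_j$.
\end{proof}

\noindent\textsc{Proof of Theorem \ref{thm:main}.}
\emph{The operations.} By Lemma \ref{lem:sep}, the only components of $P_{ijk}^F$ are $\dot a_k$,
$\dot p_i$ and $\dot p_j$, and they are functions of $(a_i,a_j,p_k)$. Scaling $x_k$ by $t$ takes
$P_{ijk}$ to $tP_{ijk}$, and scaling $x_i$ or $x_j$ takes it to $t^{-1}P_{ijk}$. By
\eqref{eq:linear}, the three components are therefore homogeneous in $(a_i,a_j,p_k)$ of degrees
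$(1,1,0)$, $(0,1,1)$ and $(1,0,1)$ respectively. A smooth function on a vector space is constant if
it is homogeneous of degree $0$, and linear if it is homogeneous of degree $1$. So $\dot a_k$ and
$-\dot p_i$ are bilinear maps
$$
A_I\times A_J\to A_{I\sqcup J},\qquad A_J\times V_{I\sqcup J}\to V_I,
\qquad\text{where } I=|i|,\ J=|j| .
$$
We write them as products and set all remaining products equal to zero. Since $P_{ijk}=P_{jik}$,
the product on $A=\bigoplus A_I$ is commutative and $\dot p_j=-a_ip_k$. This is the third row of
Table~\ref{table:lifts}.

Similarly, for $|i|=\emptyset$ the only component of $\pa_i^F$ is $\dot a_i$. It is a function of
$p_i$, homogeneous of degree $0$, and so a constant, which we call $1\in A_\emptyset$. This is the
first row.

\emph{The axioms.} For $|i|=\emptyset$, lifting $[\pa_i,P_{ijk}]=x_j\pa_k$ gives $1a_j=a_j$ and
$1p_k=p_k$. For $|m|=|i|\sqcup|j|\sqcup|k|$ and new indices $l,l'$ we have
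$$
[P_{ijl},P_{lkm}]=x_ix_jx_k\pa_m=[P_{jkl'},P_{l'im}].
$$
Comparing the $a_m$-components and the $p_i$-components of the lifts gives
$$
(a_ia_j)a_k=(a_ja_k)a_i,\qquad a_j(a_kp_m)=(a_ja_k)p_m .
$$
For all other combinations of weights both sides are zero. So $A$ is a commutative associative
unital algebra and $V=\bigoplus V_I$ is a module. Since lifts project to the corresponding fields
on the base, $\eps\co A_\emptyset\to\rr$ is a unital homomorphism.

Now let $i,j,k$ have weight $\emptyset$. From $x_i^{s+1}\pa_k=[x_i^s\pa_j,P_{ijk}]$ and Lemma
\ref{lem:sep}(i), it follows by induction that the lift of $x_i^s\pa_k$ has $\dot a_k=a_i^s$. If $s$
exceeds the order of $F$ in the rank of $\{i,k\}$, this lift vanishes on the standard fibre. So
$a^s=0$ for all $a\in\ker\eps$, and $A_\emptyset$ is a Weil algebra.

\emph{The elements $v_I$.} Let $F_0=T^{(A,V,0)}$, which has the same values as $F$ on the models,
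and put $\delta(X)=X^F-X^{F_0}$. The kernel of the linear map $\delta$ is a subalgebra of $\ww$
containing the constant fields, the linear fields and the $P_{ijk}$. For a new index $l$ of weight
$|k|$,
$$
Q_{ik}-Q_{il}=[P_{ikl},\,x_l\pa_k],
$$
so $\delta(Q_{ik})=\delta(Q_{il})$. The left side involves only the factors $i,k$ and the right
side only $i,l$. Hence $\delta(Q_{ik})$ is a vector field on the factor $i$ alone. By Lemma
\ref{lem:sep}(i), applied to $F$ and to $F_0$, its only component is $\dot p_i$, a function of
$a_i$. Scaling $x_i$ shows that this function is homogeneous of degree $0$. It is therefore a
constant $-v_{|k|}\in V_\emptyset$, which by symmetry depends only on $|k|$. This is the last row
of the table, and we have a Weil triple $\bA=(A,V,v)$.

\emph{The equivalence.} The lifts to $F$ and to $T^\bA$ agree on the generators of Lemma
\ref{lem:gen}, and so on $\ww$. The actions of $GL_\alpha$ agree by Proposition \ref{prop:lin}. By
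Lemma \ref{lem:crit} the identity maps $F\rr^\alpha\to T^\bA\rr^\alpha$ extend to a natural
isomorphism. It is monoidal on the models, and hence everywhere by locality.

It remains to consider a monoidal natural transformation $\tau\co T^\bA\to T^{\bA'}$. It is
determined by its components $Z_I\to Z'_I$, and by Lemma \ref{lem:maps} these have the form
$\phi\oplus\psi$ with $\phi,\psi$ linear. By Table \ref{table:lifts}, the statement that $\tau$
relates the lifts of $\pa_i$, $P_{ijk}$ and $Q_{ik}$ is the statement that $(\phi,\psi)$ is a
morphism of triples. So $\tau=T^{(\phi,\psi)}$ for a unique morphism.\hfill$\Box$

\section{Natural transformations}
\label{sect:nat}

A natural transformation need not be monoidal, because it may depend on scalar invariants. For
instance, a point of $TT^*M$ determines a vector and a covector, and these can be paired. We first
construct such invariants in general.

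Let $C=\bigoplus_IV_I\otimes N_I$, and let $\Theta(\bA)$ be the quotient of $C$ by the span of the
elements
\begin{equation}\label{eq:rel}
p\otimes ab-bp\otimes a-ap\otimes b\quad(a\in N_J,\ b\in N_K,\ p\in V_{J\sqcup K}),\qquad
v_I\otimes a\quad(a\in N_\emptyset).
\end{equation}
For $n=0$ and $v=0$ this is $V\otimes_A\Omega^1_A$, where $\Omega^1_A$ is the module of K\"ahler
differentials. With the convention $p\otimes1=0$, the elements \eqref{eq:rel} vanish in
$\Theta(\bA)$ also when $N$ is replaced by $A$. For $z=(a,p)\in T^\bA\rr^\alpha$ put
$$
c(z)=\sum_ip_i\otimes a_i\in C,
$$
and let $\theta(z)$ be its class in $\Theta(\bA)$.

\begin{lem}
The maps $\theta$ define a natural function $\theta\co T^\bA E\to\Theta(\bA)$.
\end{lem}

\begin{proof}
The map $c$ is invariant under $GL_\alpha$ and under translations. By Table \ref{table:lifts}, its
derivatives along the lifts of $P_{ijk}$ and $Q_{ik}$ are combinations of the elements
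\eqref{eq:rel}. The $X\in\ww$ whose lifts annihilate $\theta$ form a subalgebra, which is $\ww$ by
Lemma \ref{lem:gen}. Now apply Lemma \ref{lem:crit} with $F'E=M\times\Theta(\bA)$.
\end{proof}

Call a map into $\Hom(\bA,\bA')$ \emph{smooth} if it is smooth as a map into the vector space of
pairs of linear maps. By the lemma, a smooth map $h\co\Theta(\bA)\to\Hom(\bA,\bA')$ gives a
natural transformation
$$
\tau_h(z)=T^{h(\theta(z))}(z).
$$

\begin{thm}\label{thm:nat}
Let $\bA$ and $\bA'$ be Weil triples and suppose that $d_I\geq\dim A_I+\dim V_I+2$ for all $I$.
Then $h\mapsto\tau_h$ is a bijection from the smooth maps $\Theta(\bA)\to\Hom(\bA,\bA')$ to the
natural transformations $T^\bA\to T^{\bA'}$ in rank $d$.
\end{thm}

\begin{proof}
Let $\tau\co S\to S'$ be the restriction of a natural transformation to the standard fibres, where
$S=\prod_i(N_{|i|}\oplus V_{|i|})$. Call $z\in S$ \emph{generic} if, for each $I$, its components
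$a_i$ of weight $I$ span $N_I$ and its components $p_i$ of weight $I$ span $V_I$. The generic
points form a dense open set.

We begin with the action of $GL_\alpha$, one weight at a time. Put $s=\dim N_I$ and $t=\dim V_I$,
and choose bases. The weight $I$ part of $z$ is then a list of vectors $y_1,\dots,y_s$ and
covectors $\omega_1,\dots,\omega_t$ of $\rr^{d_I}$, that is, a pair of linear maps
$y\co\rr^s\to\rr^{d_I}$ and $\omega\co\rr^{d_I}\to\rr^t$. The weight $I$ part of $c(z)$ is the
matrix $c=\omega y$, and for generic $z$ the map $y$ is injective and $\omega$ is surjective. We need
three facts.

(a) \emph{The map $c$ has a smooth section with generic values, which uses only $s+t$ indices of
weight $I$.} With $(u_\nu)$ the standard basis, take $y_\nu=u_\nu$ and
$\omega_\mu=u^*_{s+\mu}+\sum_\nu c_{\mu\nu}u^*_\nu$.

(b) \emph{Generic points with the same $c$ lie in the same orbit.} Indeed
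$\rr^{d_I}=y(\rr^s)\oplus K\oplus L$, where $K$ is a complement of $y(\ker c)$ in $\ker\omega$, and
$\omega$ maps $L$ isomorphically onto a fixed complement of the image of $c$. Given such
decompositions for two points, match the first summands using $y$, the last using $\omega$, and the
middle ones arbitrarily.

(c) \emph{A vector fixed by the stabilizer of a generic point is a combination of the $y_\nu$, and
a fixed covector is a combination of the $\omega_\mu$.} The stabilizer contains $1+w\otimes\zeta$
for all small $w\in\ker\omega$ and $\zeta$ annihilating $y(\rr^s)$, and both of these spaces are
nonzero. So a fixed vector is killed by every $\zeta$, and a fixed covector kills every $w$.

By (c), for generic $z$ there are weight preserving linear maps $\phi\co N\to N'$ and
$\psi\co V\to V'$ with $\tau(z)=(\phi a_i,\psi p_i)_i$. They are unique, since $z$ is generic, and so
they are constant on $GL_\alpha$-orbits. By (b) the pair $(\phi,\psi)$ is a function $h$ of $c(z)$:
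\begin{equation}\label{eq:tau}
\tau(z)_m=h(c(z))\,z_m\qquad\text{for all } m\in\alpha .
\end{equation}
Along the section in (a), the components $a_\nu$ and $p_{s+\mu}$ are the chosen basis vectors. So
the entries of $h$ are components of $\tau$ composed with this section, and $h$ is smooth on $C$.

Fix $c\in C$ and $a,b,p$ as in the first element of \eqref{eq:rel}, which we call $\rho$. Choose
distinct indices $i,j,k$ of weights $J$, $K$, $J\sqcup K$. They include at most three of weight
$\emptyset$ and at most two of any other weight, so at least $\dim N_I+\dim V_I$ indices of each
weight $I$ remain. Put $z_i=(a,0)$, $z_j=(b,0)$ and $z_k=(0,p)$. These contribute nothing to $c(z)$.
By (a), choose the remaining components so that they are generic by themselves and $c(z)=c$.

The lift of $P_{ijk}$ is tangent to $S$, and the derivative of $c$ along it at $z$ is $\rho$.
Differentiate \eqref{eq:tau} along this lift, and recall that $\tau$ relates it to the lift to
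$S'$. For $m\neq i,j,k$ we obtain $(\pa_\rho h)(c)\,z_m=0$, and hence $(\pa_\rho h)(c)=0$. The
components $\dot a_k$ and $\dot p_i$ then give
$$
\phi(ab)=\phi(a)\phi(b),\qquad \psi(bp)=\phi(b)\psi(p),\qquad\text{where }(\phi,\psi)=h(c).
$$
Now repeat the argument with $Q_{ik}$, where $|k|=I$, taking $z_i=(a,0)$ and $z_k=0$. The lift at
$z$ has the single component $\dot p_i=-v_I$. We find that the derivative of $h$ along
$v_I\otimes a$ vanishes and that $\psi(v_I)=v'_I$.

So $h$ descends to $\Theta(\bA)$ and, on setting $\phi(1)=1$, takes values in $\Hom(\bA,\bA')$. By
density $\tau=\tau_h$ on $S$. The uniqueness of $h$ follows from (a) and the uniqueness of
$(\phi,\psi)$ at generic points.
\end{proof}

\begin{ex}
The functor $T^kT^*$ on manifolds has the triple $(D_k,D_k,0)$, with all elements now of weight
$\emptyset$; see Proposition \ref{prop:calc}. Here $\Theta=\Omega^1_{D_k}$ has dimension $k2^{k-1}$.
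For $k=1$ the endomorphisms are $\phi(e_1)=\lambda e_1$, $\psi(1)=\mu+\nu e_1$. So the natural
endomorphisms of $TT^*$ are given by three smooth functions of one variable, in agreement with
\cite{KR}.
\end{ex}

We have not tried to make the bound in Theorem \ref{thm:nat} sharp. To decide whether two functors
are isomorphic, a much smaller rank is enough.

\begin{prop}\label{prop:small}
Suppose $d_I\geq2$ for all $I$, and let $\tau\co T^\bA\to T^{\bA'}$ be a natural transformation in
rank $d$. Its restriction $S\to S'$ fixes the origin, and its derivative there is the restriction
of $T^{(\phi,\psi)}$ for a morphism $(\phi,\psi)\co\bA\to\bA'$.
\end{prop}

\begin{proof}
The element $-1\in GL_\alpha$ acts by $-1$ on $S$ and $S'$, so $\tau$ is odd and
$\tau(z)=\tau_1(z)+O(|z|^3)$ with $\tau_1$ linear and equivariant. The standard representations of
the factors of $GL_\alpha$ and their duals are irreducible and pairwise non-isomorphic, and have
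only scalar endomorphisms. Hence $\tau_1$ acts componentwise by weight preserving maps
$\phi\co N\to N'$ and $\psi\co V\to V'$.

Consider the fields $P_{ijk}$ with $|k|\neq\emptyset$, and $x_i^2\pa_k$ with $i\neq k$ of weight
$\emptyset$. All the possible weights occur in rank $d$. The lifts of these fields are homogeneous
quadratic on $S$ and $S'$, so comparison of the terms of order two shows that $\tau_1$ relates them.
By \eqref{eq:lift} and polarization, $\phi$ is multiplicative and $\psi(ap)=\phi(a)\psi(p)$.
Comparing the lifts of $Q_{ik}$ at the origin gives $\psi(v_I)=v'_I$.
\end{proof}

\begin{cor}\label{cor:iso}
If two product preserving natural bundles are naturally isomorphic in a single rank with all
$d_I\geq2$, then their triples are isomorphic, and so they are monoidally isomorphic in all ranks.
\end{cor}

\section{Tangent, cotangent and duality functors}
\label{sect:dual}

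Suppose that a Weil triple has a further grading $A=A^0\oplus A^1$, $V=V^0\oplus V^1$, compatible
with the weights and products, with all $v_I\in V^0$. In particular products of two elements of
degree $1$ vanish. Then \eqref{eq:trans} is linear in the variables of degree $1$, so $T^\bA E$ is a
vector bundle over the bundle defined by $(A^0,V^0,v)$. Define the \emph{dual triple} $\widehat\bA$
by
$$
\widehat A=A^0\oplus(V^1)^*,\qquad \widehat V=V^0\oplus(A^1)^*,\qquad \widehat v=v .
$$
The dual of a space of weight $I$ has weight $I$, the new summands have degree $1$, and $A^0$ acts
on them by transposition. The remaining product $(V^1)^*\times V^0\to(A^1)^*$ is
\begin{equation}\label{eq:sign}
\pair{\xi p}{b}=-\pair{\xi}{bp},\qquad \xi\in(V^1)^*,\ p\in V^0,\ b\in A^1 .
\end{equation}
It is $A^0$-bilinear, so $\widehat\bA$ is a Weil triple.

\begin{prop}\label{prop:calc}
Let $\bA$ be a Weil triple.
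\begin{enumerate}
\item For a Weil algebra $B$, the functor $T^B\circ T^\bA$ has the triple
$(A\otimes B,\,V\otimes B,\,v\otimes1)$. The case $B=D_1$ is the tangent prolongation.
\item If $\bA$ is graded as above, the dual of the vector bundle $T^\bA E$ is $T^{\widehat\bA}E$.
\item The functor $T^*\circ T^\bA$ has the triple $(A\oplus V^*,\,V\oplus A^*,\,v)$, with products as
in \eqref{eq:sign}.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows by applying $T^B$ to \eqref{eq:trans} and using $T^BT^A=T^{A\otimes B}$
\cite[\S35]{KMS}. Part (iii) follows from (i) and (ii).

For (ii), write the points of the two bundles over $(a,p)$ as $(a+b,\,p+q)$ and
$(a+\xi,\,p+\pi)$. The pairing
$$
\sum_i\bigl(\pair{\pi_i}{b_i}+\pair{\xi_i}{q_i}\bigr)
$$
is nondegenerate and $GL_\alpha$-invariant. The degree $1$ part of \eqref{eq:lift} is
$$
\dot b_j=\sum_i(\pa_iX_j)(a)\,b_i,\qquad
\dot q_i=-\sum_j(\pa_iX_j)(a)\,q_j-\sum_kb_kH_{ik},
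$$
where $H_{ik}=\sum_j(\pa_i\pa_kX_j)(a)p_j+\sum_I(\pa_i\pa_k\dv_IX)(a)v_I$. The same equations hold
for $(\xi,\pi)$. In the derivative of the pairing, the terms in $\pa_iX_j$ cancel by transposition,
and the others cancel by \eqref{eq:sign} and the symmetry of $H_{ik}$. By Lemma \ref{lem:crit} the
pairing is natural.
\end{proof}

If $\bA$ has $k$ compatible gradings of this kind, then $T^\bA E$ is a $k$-fold vector bundle. When
it is dualized along one structure, the other scalar multiplications on the dual are defined by
making the pairing homogeneous of degree $1$ \cite[\S1]{GM3}. So, in each of the other gradings, the
dual of a space of degree $\delta$ has degree $1-\delta$. With this rule, Proposition
\ref{prop:calc} computes the triple of any composite of tangent, cotangent and duality functors.

\begin{ex}
On manifolds, $T^AT^*$ and $T^*T^A$ have the triples $(A,A,0)$ and $(A,A^*,0)$. By Corollary
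\ref{cor:iso} they are naturally isomorphic, in any given dimension at least $2$, exactly when
$A^*$ is free of rank one, that is, when $A$ is a Frobenius algebra; compare \cite{DK}. For $A=D_1$
this gives Tulczyjew's isomorphism.
\end{ex}

\begin{ex}
The signs found by Gracia-Saz and Mackenzie for triple vector bundles become structure constants.
By \cite[Table 4]{GM3}, their duality functor $(XYXZ)^2$ corresponds to the algebra obtained from
$D_3$ by reversing the signs of the products $e_1\cdot e_3$, $e_2\cdot e_3$, $e_1\cdot e_{23}$ and
$e_2\cdot e_{13}$. There is one isomorphism with $D_3$ which fixes $e_1,e_2,e_3$, and it is $-1$ on
$e_{13}$ and $e_{23}$. The corresponding natural isomorphism is the identity on the side bundles
but not on all building bundles, so it is not a statomorphism in the sense of \cite{GM3}.
\end{ex}

An \emph{iterated functor of order $k$} is a functor from manifolds to $k$-fold vector bundles which
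is obtained from the identity by $k$ tangent prolongations, interspersed with any number of
dualizations and renumberings of the structures. This includes all words of length $k$ in $T$ and
$T^*$. The isomorphisms of \cite{Tul,MX,GR} and the canonical involution can be combined in many
ways to connect such functors. The next result says that any two combinations which agree on the
side bundles are equal.

\begin{thm}\label{thm:coh}
Let $F$ and $F'$ be iterated functors of order $k$, on manifolds of a fixed dimension at least $2$.
\begin{enumerate}
\item Each side bundle of $FM$ is naturally isomorphic to $TM$ or to $T^*M$, and at most one is
isomorphic to $T^*M$.
\item Any $k$ natural vector bundle isomorphisms between the corresponding side bundles of $F$ and
$F'$ extend to exactly one natural isomorphism of $k$-fold vector bundles $F\to F'$.
\end{enumerate}
\end{thm}

\begin{proof}
Give $e_m\in D_k$ degree $1$ in the $m$th grading and $0$ in the others. For $1\leq l\leq k$ let
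$D_{k,l}$ be the subalgebra generated by the $e_m$ with $m\neq l$, and put
$$
\bD_k^0=(D_k,0,0),\qquad \bD_k^l=(D_{k,l},\,D_{k,l}\,e_l,\,0).
$$
We claim that the graded triple of an iterated functor is isomorphic to one of these. Renumbering
permutes them, and tangent prolongation takes $\bD_k^l$ to $\bD_{k+1}^l$ for $0\leq l\leq k$. The
dual of $D_{k,l}\,e_l$ is free over $D_{k,l}$ on the form which takes the coefficient of the top
monomial. So dualization in direction $l$ interchanges $\bD^0_k$ and $\bD^l_k$. To dualize
$\bD_k^l$ in a direction $m\neq l$, let $B=D_{k,l}\cap D_{k,m}$, and let $\xi$ and $\pi$ be the forms
which take the top coefficient on $V^1=Be_me_l$ and on $A^1=Be_m$. Then
$\widehat A=B\oplus B\xi$ and $\widehat V=Be_l\oplus B\pi$, and $\xi e_l=-\pi$ by \eqref{eq:sign}.
So $e_m\mapsto\xi$ defines an isomorphism from $\bD_k^l$ to its dual. This proves the claim, and
(i) follows: for $\bD^l_k$ only the $l$th side bundle is $T^*M$.

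The natural vector bundle automorphisms of $TM$ and of $T^*M$ are the nonzero scalars, and there is
no natural isomorphism between the two. In (ii) we may therefore assume that $F=F'$ is given by
some $\bD_k^l$ and that the prescribed isomorphisms are scalars $t_1,\dots,t_k$. The graded
automorphisms of $\bD_k^l$ are precisely the maps $e_m\mapsto t_me_m$. It remains to show that every
natural automorphism $\tau$ of the $k$-fold vector bundle comes from one of them.

All coordinates on the standard fibre have nonzero multidegree, so the components of $\tau$ are
polynomials with the same multidegrees. By the $l$th grading, if $l\neq0$, the $a$-components do not
involve $p$ and the $p$-components are linear in $p$. The centre of the general linear group acts
by $(a,p)\mapsto(ta,t^{-1}p)$. It follows that the $a$-components are linear in $a$ and the
$p$-components do not involve $a$. So $\tau$ is linear, and Proposition \ref{prop:small} completes
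the proof.
\end{proof}

For $k=3$ this determines the isomorphisms of triple vector bundles left aside in
\cite[Example 3.5]{GM3}. We end with two results which show how much of the general theory is
accounted for by the cotangent functor.

\begin{thm}\label{thm:emb}
For a product preserving natural bundle $F$ on $\VV_n$ with triple $\bA$, the following are
equivalent:
\begin{enumerate}
\item all the $v_I$ are zero;
\item $FE\to M$ has a natural section;
\item there is a natural embedding $FE\to T^B(T^*E)$ for some Weil algebra $B$.
\end{enumerate}
\end{thm}

\begin{proof}
A natural section is a natural transformation from the functor $E\mapsto M$, whose triple is
$(\rr,0,0)$. A morphism $(\rr,0,0)\to\bA$ exists if and only if $v=0$, so (i) and (ii) are equivalent
by Proposition \ref{prop:small}.

By Example \ref{ex:basic} and Proposition \ref{prop:calc}, the triple of $T^BT^*E$ is
$(D_n\otimes B,\,D_n^*\otimes B,\,0)$. Given (iii), Proposition \ref{prop:small} yields an injective
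$\psi$ with $\psi(v_I)=0$, so (i) holds. Given (i), let $B=A\oplus V$ with $V^2=0$ and the weights
forgotten. The maps $a\mapsto e_I\otimes a$ on $A_I$ and $p\mapsto e_I^*\otimes p$ on $V_I$ form an
injective morphism of triples, which gives (iii).
\end{proof}

A natural $2$-form on $F$ is \emph{additive} if its value on $F(E\times E')=FE\times FE'$ is the sum
of its values on the factors.

\begin{thm}\label{thm:symp}
The additive natural $2$-forms on $T^\bA$ are the forms $\sum_i\beta(dp_i\wedge da_i)$, where
$\beta\co V\times A\to\rr$ is the pairing given by a weight preserving module map $V\to A^*$.
Consequently, a product preserving natural bundle has an additive natural symplectic form if and
only if its triple is isomorphic to some $(A,A^*,v)$.
\end{thm}

\begin{proof}
An additive form is a sum $\sum_i\omega_{|i|}$, where $\omega_I$ is a $2$-form on $A_I\oplus V_I$.
Suppose it is invariant under \eqref{eq:shear}. Evaluating on a vector in the direction of $a$ and
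one in the direction of $a'$ shows that $\omega_I$ vanishes on $A_I\times A_I$. The directions $p$
and $p'$ show that it vanishes on $V_I\times V_I$. The directions $p$ and $a'$ show that its mixed
part takes the same value at $(a+ta',p)$ and at $(a',p'-tp)$ for $t\neq0$. Letting $t\to0$, the mixed
part is a constant pairing $\beta$.

Such a form is closed, and invariant under $GL_\alpha$ and translations. Its contraction with the
lift of $P_{ijk}$ is
$$
-\beta(a_jp_k,da_i)-\beta(a_ip_k,da_j)-\beta(dp_k,a_ia_j),
$$
which is closed for all choices of weights if and only if $\beta(bp,a)=\beta(p,ab)$ identically. In
that case the contraction with the lift of $Q_{ik}$ is the differential of
$-\beta(p_k,a_ia_k)-\beta(v_{|k|},a_i)$, and the form is natural by Lemmas \ref{lem:gen} and
\ref{lem:crit}. It is nondegenerate exactly when $V\to A^*$ is an isomorphism.
\end{proof}

By Proposition \ref{prop:calc}(iii), the triple $(A,A^*,0)$ gives the cotangent bundle of the Weil
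prolongation $T^{(A,0,0)}E$. For general $v$, formula \eqref{eq:trans} glues the same local cotangent
bundles by translations along exact $1$-forms. The symplectic bundles of Theorem \ref{thm:symp} are
therefore twisted cotangent bundles of Weil prolongations.

\end{document}
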